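\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand*{\Zset}{\mathbb Z}
\newcommand*{\Rset}{\mathbb R}
\newcommand*{\Torus}{\mathbb T}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\CONT}{\mathcal C}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\JS}{\mathcal Z}
\newcommand*{\dG}{\widehat G}
\newcommand*{\db}{\widehat\beta}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\id}{\mathrm{id}}
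\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Spectral multiplicity for integrable actions]{Spectral multiplicity\\ for integrable group actions on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Square-integrable representations of an Abelian group are classified by their spectral multiplicity. We prove the same for soft square-integrable Hilbert modules over a separable exact $C^*$-algebra with a $\JS$-stable action of any second countable locally compact group. This gives a numerical criterion for the existence of generalized fixed-point algebras and continuous spectral decompositions. For instance, a $\JS$-stable action of $\Zset^m\times\Rset^n$ on a simple separable exact $C^*$-algebra comes from a Fell bundle if and only if it is integrable and its multiplicity is lower semicontinuous.

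In this setting, integrable strongly outer actions of countably infinite groups are dual actions, whereas outerness does not suffice. Integrable outer actions of countably infinite amenable groups on Kirchberg algebras are classified up to conjugacy by equivariant $KK$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable locally compact group and let $A$ be a separable $C^*$-algebra with a continuous action $\alpha$ of $G$. The action is \emph{integrable} if the positive elements $a$ for which $\int_G\alpha_g(a)\dd g$ converges strictly span a dense subspace of $A$.

If $G$ is compact, then every action is integrable, and the fixed-point algebra is Morita equivalent to an ideal in the crossed product. If $G$ is also Abelian, the spectral subspaces form a Fell bundle over $\dG$ with cross-sectional algebra $A$. Marc Rieffel \cite{rieffel90,rieffel04} and Ruy Exel \cite{exel} asked how much of this survives for integrable actions of non-compact groups.

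Both constructions need a dense \emph{relatively continuous} subspace of $A$, see \cite{exel,meyer01}. We call $A$ \emph{continuously square-integrable} if it has one. Such a subspace yields a generalized fixed-point algebra. For Abelian $G$, Alcides Buss and Ralf Meyer \cite{bm} show that the complete subspaces of this kind correspond bijectively to \emph{continuous spectral decompositions}, that is, to Fell bundles $\mathcal B$ over $\dG$ with an equivariant isomorphism $C^*(\mathcal B)\cong A$. Two questions remain:
\begin{enumerate}[(I)]
\item How can we tell whether an integrable action has such a subspace?
\item Which generalized fixed-point algebras occur?
\end{enumerate}

If $G$ acts properly on the primitive ideal space, there is exactly one complete subspace \cite{meyer01}. At the other extreme, there is the following result (see \textsection8 in \cite{meyer01} and \textsection4.1 in \cite{bm}).

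\begin{thm}\label{the:known}
Let $G$ be Abelian. A square-integrable representation of $G$ on a separable Hilbert space $H$ is determined by its multiplicity function on $\dG$. The algebra $\Comp(H)$ has a continuous spectral decomposition if and only if this function agrees almost everywhere with a lower semicontinuous function.
\end{thm}

Later work compares the various notions of properness and extends them to coactions \cite{buss,be,klq}. Apart from Theorem \ref{the:known}, the existence criteria that we know start from a suitable dense subspace or from a proper $G$-space.

We show that both parts of Theorem \ref{the:known} hold far beyond Hilbert spaces. A square-integrable Hilbert module $\E$ over a $G$-$C^*$-algebra $B$ has a \emph{multiplicity function} $d_\E$, whose arguments are the traces on a von Neumann completion of $B\rtimes_rG$ (Definition \ref{def:mult}). An action is \emph{$\JS$-stable} if it is cocycle conjugate to its tensor product with the trivial action on the Jiang--Su algebra $\JS$. This is often automatic. It holds for all actions of countable amenable groups on Kirchberg algebras \cite{szabo18} and on separable simple nuclear $\JS$-stable algebras with finitely many rays of extremal traces \cite{szabo21}. Finally, $\E$ is \emph{soft} if its algebra of equivariant operators has no non-zero quotient in which all strictly convergent sequences converge in norm.

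\begin{thm}\label{the:main}
Let $B$ be a separable exact $C^*$-algebra with a $\JS$-stable action of $G$. Two soft, countably generated, square-integrable Hilbert $B,G$-modules are isomorphic if and only if they have the same multiplicity function.
\end{thm}

In particular, there is no $K$-theoretic obstruction. For the action on $A$ itself, we get the following answer to (I).

\begin{thm}\label{the:existence}
Let $A$ be a separable exact $C^*$-algebra with an integrable, $\JS$-stable action of $G$. Assume one of the following:
\begin{enumerate}[(a)]
\item $G$ is Abelian, $\dG$ is connected, and $A$ has no non-trivial invariant ideals;
\item $G$ is Abelian and $A\rtimes G$ is simple;
\item $G$ is countably infinite, $A$ is simple, and the action is outer;
\item $A$ is soft as a Hilbert module over itself.
\end{enumerate}
Then $A$ is continuously square-integrable if and only if $d_A$ is lower semicontinuous. For Abelian $G$, this is equivalent to the existence of a continuous spectral decomposition.
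\end{thm}

The multiplicity also answers (II), see Corollary \ref{cor:main}. For sufficiently free actions it is always lower semicontinuous. This happens for Rokhlin actions of Abelian groups (Proposition \ref{pro:Rokhlin}) and in the following situation, where we even get a fundamental domain.

\begin{thm}\label{the:free}
Let $\alpha$ be a $\JS$-stable, strongly outer action of a countably infinite group on a simple separable exact $C^*$-algebra $A$. If $\alpha$ is integrable, then there is a projection $p\in\Mult(A)$ with $\sum_g\alpha_g(p)=1$ strictly. Thus $\alpha$ is the dual action of a coaction, and it is proper in the sense of \cite{rieffel90}.
\end{thm}

Outerness is not enough: there is an integrable outer action of $\Zset$ on $M_{2^\infty}\otimes\Comp$ without any continuous spectral decomposition (Example \ref{exa:outer}). For integrable actions on Kirchberg algebras, Theorem \ref{the:main} turns the classification up to cocycle conjugacy by Gabe and Szab\'o \cite{gs} into a classification up to conjugacy (Corollary \ref{cor:Kirchberg}).

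We do not know whether Theorem \ref{the:existence} needs exactness or $\JS$-stability. For Abelian groups and actions with full strong Connes spectrum, we can drop both if we tensor with $\Comp$ (Theorem \ref{the:stable}).

These results are $C^*$-algebraic counterparts of the theory of square-integrable and dominant cocycles by Connes and Takesaki \cite{ct}. For the trivial group and Cuntz equivalence instead of isomorphism, Theorem \ref{the:main} is essentially due to Elliott, Robert and Santiago \cite{ers}; the word ``soft'' follows \cite{tv}. Our proof first solves the problem in a von Neumann algebra and patches approximate solutions by convexity, in the spirit of \cite{cetww}. The remaining defect is small only on average. As in the work of Matui and Sato \cite{ms}, it has to be absorbed elsewhere. We use free independence in an ultrapower of $\JS$ \cite{robert} to move it into a corner that is small in the strict topology.

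\section{Preliminaries}

From now on, $G$-$C^*$-algebras are separable and Hilbert modules are countably generated. Tensor products of $C^*$-algebras are minimal, and ideals are closed unless we call them algebraic. Let $(B,\beta)$ be a $G$-$C^*$-algebra.

\subsection{Square-integrable modules as projections}

Let $\Hils=L^2(G,B)^\infty$ with the diagonal action of $G$, and put
\[
C=\Comp(\Hils),\qquad N=\Bound^G(\Hils)=\Mult(C)^G,\qquad D=(B\rtimes_rG)\otimes\Comp.
\]
The algebra $N$ is strictly closed in $\Mult(C)$. The regular representation of $D$ on $\Hils$ is non-degenerate and gives $D\subseteq\Mult(D)\subseteq N$. The strict topology on $N$ always means the one from $\Mult(C)$. It is metrizable on bounded sets.

We use two theorems of Meyer. First, a Hilbert $B,G$-module $\E$ is square-integrable if and only if the action on $\Comp(\E)$ is integrable, if and only if $\E\cong P\Hils$ for a projection $P\in N$ (Theorem 8.5 in \cite{meyer00}). Secondly, $\E$ has a dense relatively continuous subspace if and only if $\E\cong\F\otimes_{B\rtimes_rG}L^2(G,B)$ for a Hilbert $B\rtimes_rG$-module $\F$, and then $\Comp(\F)$ is the generalized fixed-point algebra (\textsection\textsection5--6 in \cite{meyer01}). As $\E$ is separable, we may replace $\F$ by a countably generated submodule. Kasparov's Stabilization Theorem now gives the criterion that we shall use:
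\begin{quote}
$P\Hils$ is continuously square-integrable if and only if $P$ is equivalent in $N$ to a projection $Q\in\Mult(D)$. Its separable generalized fixed-point algebras are the corners $QDQ$ for such $Q$.
\end{quote}

We need two facts about approximate units. If $a=\sum_{j=1}^n x_j^*x_j$ in a unital $C^*$-algebra and $\gamma>0$, then
\begin{equation}\label{eq:normalize}
e=a(a+\gamma)^{-1}=\sum_j\tilde x_j^*\tilde x_j\le1\qquad\text{with }\tilde x_j=x_j(a+\gamma)^{-1/2},
\end{equation}
and $x_j(1-e)\to0$ for $\gamma\to0$.

\begin{lem}\label{lem:Dini}
Let $C_0$ be a $C^*$-algebra and let $J\subseteq\Mult(C_0)$ be a $C^*$-subalgebra whose weak closure in $C_0^{**}$ contains $1$. Then any increasing approximate unit $(u_\lambda)$ of $J$ converges strictly to $1$.
\end{lem}

\begin{proof}
For $c\in C_0$, the net $c^*(1-u_\lambda)c$ decreases pointwise to $0$ on the quasi-state space of $C_0$. Apply Dini's Theorem.
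\end{proof}

\subsection{The multiplicity function}

Let $W$ be the weak closure of $N$ in $C^{**}$. A \emph{trace} on $W$ is a normal tracial weight $\tau\colon W_+\to[0,\infty]$. We do not require it to be faithful or semifinite. Thus the traces with values in $\{0,\infty\}$ detect central supports. Traces are $\sigma$-weakly lower semicontinuous.

\begin{defn}\label{def:mult}
The \emph{multiplicity function} of $\E\cong P\Hils$ is $d_\E(\tau)=\tau(P)$. We call it \emph{lower semicontinuous} if there are $a_1,a_2,\ldots\in D_+$ with $d_\E(\tau)=\sum_n\tau(a_n)$ for all traces $\tau$ on $W$.
\end{defn}

Any element of $\Mult(D)_+$ is a strictly convergent sum of elements of $D_+$. Hence $d_\E$ is lower semicontinuous if $d_\E(\tau)=\tau(a)$ for some $a\in\Mult(D)_+$. In particular, this holds if $\E$ is continuously square-integrable.

\begin{exmp}
If $G$ is Abelian and $B=\mathbb C$, then $W=L^\infty(\dG)\mathbin{\bar\otimes}\Bound(\ell^2)$. Traces are given by measurable densities $w\colon\dG\to[0,\infty]$, and $d_\E$ integrates $w$ against the usual multiplicity function. The non-negative lower semicontinuous functions on $\dG$ are the countable sums of elements of $\CONT_0(\dG)_+$. So we recover the condition in Theorem \ref{the:known}.
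\end{exmp}

\begin{lem}\label{lem:vN}
Projections $P,Q\in W$ with $\tau(P)=\tau(Q)$ for all traces $\tau$ are equivalent in $W$.
\end{lem}

\begin{proof}
Cyclic representations of $C$ act on separable Hilbert spaces. Hence $W$ is a product of von Neumann algebras with separable predual, and we may work in one of them. By the comparison theorem, we may assume that $P\le Q$ and that $P$ is either finite or properly infinite with full central support. In the first case there is a faithful trace with $\tau(P)<\infty$, so $P=Q$. In the second case $P\sim1$, so $P\sim Q$.
\end{proof}

\subsection{The Jiang--Su algebra}

The algebra $\JS$ is unital, simple and nuclear, with a unique tracial state $\tr$. It is isomorphic to its infinite tensor power, and its unital endomorphisms are approximately inner \cite{js}. Since it is simple and nuclear, the ideals of $A\otimes\JS$ are the $I\otimes\JS$ for ideals $I\subseteq A$, for any $C^*$-algebra $A$. We fix a unital embedding $\CONT[0,1]\subseteq\JS$ on which $\tr$ is the Lebesgue integral (Theorem 2.1 in \cite{rordam}).

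We also use that $\JS$ is \emph{selfless} \cite{robert}, a result that rests on the strong convergence of random matrices \cite{ht}. Explicitly, for some ultrafilter $\omega$ there is a $^*$-homomorphism
\begin{equation}\label{eq:selfless}
\JS*\JS\to\JS^\omega
\end{equation}
from the reduced free product with respect to $\tr$ to the norm ultrapower, which is the diagonal embedding on the first free factor.

Cocycle conjugate actions on $B$ induce conjugate actions on $C$: use the cocycle as a multiplication operator on $L^2(G,B)$. So if $\beta$ is $\JS$-stable, then $C\cong C\otimes\JS^{\otimes\infty}$ equivariantly. This gives equivariant isomorphisms $\Theta_n\colon C\otimes\JS\to C$ with $\Theta_n(c\otimes1)\to c$ for $c\in C$. They map $N\otimes\JS$ into $N$, and
\begin{equation}\label{eq:Theta}
\norm{x\Theta_n(c)-\Theta_n((x\otimes1)c)}\to0\qquad\text{for }x\in\Mult(C),\ c\in C\otimes\JS.
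\end{equation}
To see this, factor $c=(c_1\otimes1)c_2$ with $c_1\in C$ and $c_2\in C\otimes\JS$.

\section{Classification by multiplicity}

\subsection{Construction of soft modules}

\begin{defn}
A Hilbert $B,G$-module $\E$ is \emph{soft} if, for each irreducible representation $\sigma$ of the $C^*$-algebra $\Bound^G(\E)$, there is a strictly null sequence $(y_k)$ in $\Bound^G(\E)$ with $\norm{\sigma(y_k)}\not\to0$.
\end{defn}

After passing to a subsequence and to $\min(1,K\abs{y_k})$ for a constant $K$, we may take the $y_k$ to be positive contractions with $\norm{\sigma(y_k)}=1$. If $G$ is trivial, then $\E$ is soft exactly when $\Comp(\E)$ has no non-zero unital quotient.

\begin{prop}\label{pro:realize}
Let $D_0\subseteq N$ be a separable, stable, $\JS$-stable $C^*$-subalgebra that acts non-degenerately on $\Hils$, and let $a_1,a_2,\ldots\in(D_0)_+$. There is a projection $Q\in\Mult(D_0)$ such that $Q\Hils$ is soft and $\tau(Q)=\sum_n\tau(a_n)$ for all traces $\tau$ on $W$.
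\end{prop}

\begin{proof}
Choose an isomorphism $\theta\colon D_0\otimes\JS\to D_0$ such that $c\mapsto\theta(c\otimes1)$ is approximately unitarily equivalent to the identity. Then $\tau\theta(c\otimes z)=\tau(c)\tr(z)$ for positive $c$ and $z$. This follows from lower semicontinuity for $z=1$, and then in general because $\JS$ is simple with a unique trace. Let $s\in\CONT[0,1]$ be the identity function. For a positive contraction $a\in D_0$, put $a^\sharp=\theta((a\otimes1-1\otimes s)_+)$. Approximating the open set $\{s<a\}$ by open rectangles, we get
\[
\tau(\supp a^\sharp)=\int_0^1\tau\bigl(1_{(s,1]}(a)\bigr)\dd s=\tau(a).
\]

We may assume $\norm{a_n}\le1$. The Hilbert $D_0$-module $\bigoplus_{k,n\ge1}\overline{(2^{-k}a_n)^\sharp D_0}$ is isomorphic to $QD_0$ for a projection $Q\in\Mult(D_0)$. This is a strict sum of projections $Q_{k,n}$ that are equivalent in $W$ to $\supp(2^{-k}a_n)^\sharp$. Hence $\tau(Q)=\sum_n\tau(a_n)$.

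The projections $Q_k=\sum_nQ_{k,n}$ converge strictly to $0$. They have the same central support as $Q$ because $\tau(Q_k)=2^{-k}\tau(Q)$. Suppose that a representation $\sigma$ of $QNQ$ maps strictly null sequences to norm null sequences. Then $\sigma(Q_k)=0$ for some $k$. By Lemma \ref{lem:Dini}, $Q$ is the strict limit of a sequence in $\ker\sigma$, so $\sigma=0$. Thus $Q\Hils$ is soft.
\end{proof}

\subsection{The main theorem}

Isomorphic modules clearly have the same multiplicity. The converse in Theorem \ref{the:main} occupies the rest of this section. First we record what it says about (I) and (II).

\begin{cor}\label{cor:main}
Let $B$ be exact with a $\JS$-stable action, and let $\E$ be a soft square-integrable Hilbert $B,G$-module. Then $\E$ is continuously square-integrable if and only if $d_\E$ is lower semicontinuous.

If all square-integrable Hilbert $B,G$-modules are soft, then the separable generalized fixed-point algebras of $\E$ are exactly the corners $QDQ$ for projections $Q\in\Mult(D)$ with $\tau(Q)=d_\E(\tau)$ for all $\tau$.
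\end{cor}

\begin{proof}
The algebra $D$ is $\JS$-stable. Combine Theorem \ref{the:main} with Proposition \ref{pro:realize} for $D_0=D$.
\end{proof}

\begin{rem}
Already for trivial $G$, Theorem \ref{the:main} fails without softness, because traces do not determine projections. It also fails without $\JS$-stability, because there are non-trivial separable fields of infinite-dimensional Hilbert spaces \cite{dd}.
\end{rem}

\subsection{Two approximation lemmas}\label{sec:approx}

In this subsection only, $C$ is any $C^*$-algebra, $N\subseteq\Mult(C)$ is a unital $C^*$-subalgebra, and $W$ is its weak closure in $C^{**}$. We fix projections $P_1,P_2\in N$ with $P_1+P_2=1$. An element $x$ is \emph{even} if $xP_1=P_1x$ and \emph{odd} if $xP_1=P_2x$. An equivalence between $P_1$ and $P_2$ is the same as an odd self-adjoint unitary. The pair $(C\otimes\JS,N\otimes\JS)$ is of the same kind, and we identify $x\in C^{**}$ with $x\otimes1$. Let $T=\id\otimes\tr\colon N\otimes\JS\to N$.

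The first lemma moves an operator that is small on average into a prescribed right ideal.

\begin{lem}\label{lem:absorb}
Let $C$ be exact, let $f\in C$ be a contraction, and let $x_1,\dotsc,x_n\in N$ be odd elements with $e=\sum x_j^*x_j\le1$. For each $\eps>0$ there is $\delta>0$ with the following property. If $b\in N\otimes\JS$ is an even contraction with $\norm{f^*eT(b^*b)ef}<\delta$, then there is an odd contraction $v\in\sum_jx_j(N\otimes\JS)$ with
\[
\norm{(1-v^*v)^{1/2}bef}<\eps.
\]
\end{lem}

\begin{proof}
Choose $w_1,\dotsc,w_n\in\JS$ with $\tr(w_i^*w_j)=\delta_{ij}$ and put $X=\sum x_j\otimes w_j$. Then $T(X^*X-e)=0$. Let $K=\norm{X^*X-e}$. Choose $\gamma,\eta,\delta>0$, in this order, with
\[
\sqrt\gamma+(K+1)\sqrt{\eta/\gamma}+\sqrt{\delta/\eta}<\eps.
\]
Given $b$, let $c=\eta(T(b^*b)+\eta)^{-1}$ and $b_1=bc$. Then $\norm{T(b_1^*b_1)}\le\eta$ and $(1-c)^2\le T(b^*b)/\eta$. Put
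\[
a=b_1eb_1^*,\qquad\xi=b_1ef,\qquad\zeta=(a+\gamma)^{-1}\xi\in C\otimes\JS.
\]
Since $\xi\xi^*\le a$, we have $\norm\zeta\le1/(2\sqrt\gamma)$. As $\xi-a\zeta=\gamma\zeta$, we get
\begin{equation}\label{eq:azeta}
\norm{bef-a\zeta}\le\sqrt{\delta/\eta}+\sqrt\gamma.
\end{equation}

Now work in $N\otimes(\JS*\JS)$, with $b_1$ in the first copy of $N\otimes\JS$ and $R=X^*X-e$ in the second. On the free product Hilbert space, let $q$ be the projection onto the reduced words that start in the second factor. We have $qzq=\tr(z)q$ for $z$ in the first factor and $(1-q)z(1-q)=\tr(z)(1-q)$ for $z$ in the second. Hence $\norm{b_1q}^2\le\eta$ and $R=qR+(1-q)Rq$. This gives
\[
\norm{b_1Rb_1^*\zeta}\le2K\sqrt\eta\,\norm\zeta\le K\sqrt{\eta/\gamma}.
\]

Apply \eqref{eq:selfless} and lift the images of the $w_j$ in the second factor to bounded families $(w_{j,m})_m$ in $\JS$. Put $X_m=\sum x_j\otimes w_{j,m}$. The family $\Xi_m=b_1(X_m^*X_m-e)b_1^*\zeta$ belongs to $C\otimes\ell^\infty(\JS)$, and its image in $C\otimes\JS^\omega$ has norm at most $K\sqrt{\eta/\gamma}$. Since $C$ is exact, the kernel of this quotient map is $C\otimes c_\omega(\JS)$, which consists of families that tend to $0$ along $\omega$. So $\norm{\Xi_m}\le(K+1)\sqrt{\eta/\gamma}$ for some $m$.

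The element $Y=X_mb_1^*$ is odd, and $Y^*Y\zeta=a\zeta+\Xi_m$. By \eqref{eq:azeta}, $\norm{bef-Y^*Y\zeta}<\eps$. If $v=Y(Y^*Y+\kappa)^{-1/2}$, then $(1-v^*v)^{1/2}Y^*Y\to0$ for $\kappa\to0$. Any sufficiently small $\kappa>0$ will do.
\end{proof}

The second lemma uses softness to reserve a strict corner that is small but generates a large ideal.

\begin{lem}\label{lem:room}
Let $C=\Comp(\E_1\oplus\E_2)$ and $N=\Bound^G(\E_1\oplus\E_2)$ for soft modules $\E_1,\E_2$, and assume that the projections $P_1,P_2$ onto the summands are equivalent in $W$. Let $W_1$ be the weak closure of $N_1=N\otimes\JS$ in $(C\otimes\JS)^{**}$. Let $F\in N$ be an odd self-adjoint contraction, $f\in C$ and $\eps>0$. Then there are an odd self-adjoint contraction $F_1\in N_1$, a projection $p\in W_1$ and odd elements $x_1,\dotsc,x_n\in N_1$ such that
\begin{enumerate}[(i)]
\item $\norm{(F_1-F)f}<\eps$ and $\norm{pf}<\eps$;
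\item $pF_1=F_1p$ and $F_1^2p=p$;
\item $px_j=x_j$, and $e=\sum x_j^*x_j$ satisfies $e\le1$ and $\norm{(1-e)f}<\eps$;
\item $F_1=U\abs{F_1}=\abs{F_1}U$ for an odd self-adjoint unitary $U\in W_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\eps/12$ and $f'=(ff^*+Fff^*F)^{1/2}$, so that $\norm{xf'}$ dominates both $\norm{xf}$ and $\norm{xFf}$. Let $J\subseteq N$ be the ideal generated by the elements $(\abs t-\frac34)_+$ for all odd self-adjoint contractions $t$ with $\norm{tf'}<\eta$.

We claim that $J$ contains all odd elements. Let $\sigma$ be an irreducible representation of $N$ that does not vanish on them. Then $\sigma(P_1)$ and $\sigma(P_2)$ are non-zero. Softness gives positive contractions $y_i\in P_iNP_i$ with $\norm{y_if'}<\eta/2$ and $\norm{\sigma(y_i)}=1$. By irreducibility, there is a contraction $x\in N$ with $\norm{\sigma(y_2xy_1)}>\frac34$. The element $t=y_2xy_1+y_1x^*y_2$ shows that $\sigma(J)\ne0$. This proves the claim.

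Since $W$ contains an odd unitary, $J$ is weakly dense in $W$. By Lemma \ref{lem:Dini}, we may choose $t_1,\dotsc,t_l$ as above such that the ideal $I$ generated by the $(\abs{t_i}-\frac34)_+$ contains an even positive contraction $u$ with $\norm{(1-u)f'}<\eta$. After a small cut-down, $u$ has a local unit in $I$.

Choose pairwise orthogonal positive elements $z_1,\dotsc,z_l\in\JS$ with spectrum $[0,1]$ and put $t=\sum t_i\otimes z_i$. Then $\norm{tf'}<\eta$. In a quotient $(N/I')\otimes\JS$, the spectrum of $\abs t$ is the whole interval $[0,\max_i\norm{t_i+I'}]$. Therefore:
\begin{quote}
$(*)$ If a continuous function $\vartheta$ is non-zero on an interval $(\lambda,\lambda')\subseteq(0,1)$, then the ideal generated by $\vartheta(\abs t)$ contains $(\abs t-\lambda)_+$ and all $(\abs{t_i}-\lambda)_+$.
\end{quote}
Let $\psi$ be the odd function that vanishes on $[0,\frac12]$, is affine on $[\frac12,\frac34]$, and equals $1$ on $[\frac34,1]$. Put
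\[
r=\min(1,4\abs t),\qquad p=1_{[3/4,1]}(\abs t),\qquad F_1=(1-r)uFu(1-r)+\psi(t).
\]
The two summands of $F_1$ are supported where $\abs t<\frac14$ and where $\abs t>\frac12$. So $F_1$ is an odd self-adjoint contraction that satisfies (ii). We get (i) from $\norm{pf}<2\eta$ and
\[
\norm{(F_1-F)f}\le2\norm{rf'}+2\norm{(1-u)f'}+\norm{\psi(t)f'}<12\eta.
\]

By $(*)$, $u$ lies in the ideal generated by $\rho=(\abs t-\frac34)_+$. If $x\in N_1$ is odd, so is $\rho x$. If $x$ is even, then $\rho x$ is a left multiple of the odd element $t\rho x$. Thus this ideal is generated, as a closed left ideal, by odd elements $x'$ with $px'=x'$. Now \eqref{eq:normalize} gives elements $x_j$ of this kind with $e\le1$ and $\norm{u(1-e)}<\eta$. This proves (iii).

It remains to prove (iv). Let $q=\supp F_1$, $q_i=qP_i$ and $k_i=P_i-q_i$. It suffices to show $k_1\sim k_2$, because then we can add an odd self-adjoint unitary on $1-q$ to $\sign(F_1)$. We know that $q_1\sim q_2$ and $P_1\sim P_2$.

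Take $\vartheta\ge0$ that is non-zero exactly on $(\frac14,\frac12)$. By $(*)$, $u$ and $\psi(t)$ have local units in the ideal generated by $\vartheta(\abs t)$. Hence $F_1$ lies in the \emph{algebraic} ideal generated by $\vartheta(\abs t)$. The support of $\vartheta(\abs t)$ is orthogonal to $q$, and $\sign(t)$ exchanges its parts under $P_1$ and $P_2$. So there is $m$ with $q_i\precsim k_i^{\oplus m}$ for $i=1,2$.

On the central summand where $q_1$ is finite, $k_1\sim k_2$ by cancellation of finite projections. On the complementary summand, $q_i$ is properly infinite. There $q_i^{\oplus m}\sim q_i\precsim k_i^{\oplus m}$, so $q_i\precsim k_i$ and $k_i\sim k_i+q_i=P_i$. Again $k_1\sim k_2$.
\end{proof}

\subsection{Proof of the main theorem}

We return to $C=\Comp(\Hils)$ and $N=\Bound^G(\Hils)$. Represent the two soft modules by orthogonal projections $P_1,P_2\in N$ and put $P=P_1+P_2$. By Lemma \ref{lem:vN}, $P_1\sim P_2$ in $W$. The algebra $PCP$ is exact because $B$ is. We apply \textsection\ref{sec:approx} to the pair $(PCP,PNP)$ and write $1$ for $P$. We have to find an odd self-adjoint unitary in $PNP$.

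Fix a strictly positive contraction $f\in PCP$. The \emph{defect} of an odd self-adjoint contraction $F$ is
\[
\partial(F)=\norm{(1-F^2)^{1/2}f}.
\]

\begin{prop}\label{pro:step}
For each odd self-adjoint contraction $F\in PNP$ and each $\eps'>0$, there is an odd self-adjoint contraction $F'\in PNP$ with
\[
\partial(F')<\eps'\qquad\text{and}\qquad\norm{(F'-F)f}<3\partial(F)+\eps'.
\]
\end{prop}

\begin{proof}
Let $\eps>0$ and take $F_1,p,x_j,e,U$ from Lemma \ref{lem:room}. Then $\partial(F_1)^2\le\partial(F)^2+2\eps$. Take $\delta$ from Lemma \ref{lem:absorb} for the pair $C_1=PCP\otimes\JS$, $N_1=PNP\otimes\JS$ and the data $f,x_j,\eps$.

\emph{Patching.} Let $h=(1-\abs{F_1})^{1/2}$, so that $\norm{hf}\le\partial(F_1)$ and $hp=0$. For an odd self-adjoint contraction $Z$, put
\[
S(Z)=F_1+hZh=U+h(Z-U)h.
\]
The first expression shows that $S(Z)$ is an odd self-adjoint contraction. As $U$ commutes with $h$, the second one gives
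\begin{equation}\label{eq:defect}
1-S(Z)^2\le h(2-UZ-ZU)h\le4h^2.
\end{equation}

By Kaplansky's Density Theorem, $U$ is a strong limit of odd self-adjoint contractions $Z_\lambda\in N_1$. Then $fe(1-S(Z_\lambda)^2)ef\to0$ weakly in the Banach space $C_1$. By the Hahn--Banach Theorem, some convex combination of these elements has norm less than $\delta$. Let $Z\colon[0,1]\to N_1$ be a piecewise affine path through the finitely many $Z_\lambda$ involved. We let it rest at each of them for almost the time given by its coefficient, so that
\[
\Bigl\lVert\int_0^1fe\bigl(1-S(Z(s))^2\bigr)ef\dd s\Bigr\rVert<\delta.
\]

View $Z$ as an element of $N_1\otimes\CONT[0,1]\subseteq N_1\otimes\JS$, and put $S=S(Z)$ and $b=(1-S^2)^{1/2}$. Then $b$ is even and $\norm{feT(b^2)ef}<\delta$. By (ii) and \eqref{eq:defect},
\[
Sp=pS,\qquad bp=0,\qquad\norm{(S-F_1)f}\le\partial(F_1),\qquad\norm{bf}\le2\partial(F_1).
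\]

\emph{Absorbing the defect.} Lemma \ref{lem:absorb} and (iii) give an odd contraction $v\in N_1\otimes\JS$ with $pv=v$ and $\norm{(1-v^*v)^{1/2}bf}<2\eps$. Put
\[
F''=V\begin{pmatrix}S&b\\b&-S\end{pmatrix}V^*,\qquad V=\begin{pmatrix}(1-vv^*)^{1/2}&v\end{pmatrix}.
\]
The middle matrix is a self-adjoint unitary and $VV^*=1$. So $F''$ is a self-adjoint contraction, and it is odd. Let $f_0=(1-p)f$. Then $F''f_0=Sf_0+vbf$. The first summand is killed by $p$ and the second by $1-p$. Hence
\[
f_0^*\bigl(1-(F'')^2\bigr)f_0=fb(1-v^*v)bf.
\]
Since $\norm{f-f_0}<\eps$, we get $\partial(F'')<3\eps$ and $\norm{(F''-S)f}\le\norm{bf}+2\eps$. Altogether, $\norm{(F''-F)f}\le3\partial(F_1)+3\eps$. For small $\eps$, the element $F''$ satisfies both required inequalities.

\emph{Removing $\JS$.} Identify $\JS\otimes\JS$ with $\JS$, so that $F''\in PNP\otimes\JS$. The elements
\[
F'_n=P_1\Theta_n(F'')P_2+P_2\Theta_n(F'')P_1
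\]
are odd self-adjoint contractions in $PNP$. By \eqref{eq:Theta}, the differences $F_n'f-\Theta_n(F''f)$, $Ff-\Theta_n(Ff)$ and $f-\Theta_n(f)$ tend to $0$. Hence $\partial(F_n')\to\partial(F'')$ and $\norm{(F_n'-F)f}\to\norm{(F''-F)f}$. Take $F'=F_n'$ for large $n$.
\end{proof}

Starting with $F^{(0)}=0$, Proposition \ref{pro:step} yields odd self-adjoint contractions $F^{(k)}$ with $\partial(F^{(k)})\le2^{-k}$ and $\norm{(F^{(k+1)}-F^{(k)})f}\le4\cdot2^{-k}$. Since $f$ is strictly positive, they converge strictly. The limit belongs to $PNP$, is odd and self-adjoint, and has defect $0$. So it is unitary. This finishes the proof of Theorem \ref{the:main}. Corollary \ref{cor:main} for $\E=B=A$ gives case (d) of Theorem \ref{the:existence}.

\section{Examples}

To verify softness, we use the following consequence of its failure. For a representation $\sigma$ of $N$, let
\[
I_\sigma=\{x\in N\mid\norm{\sigma(y_kx)}\to0\text{ for all strictly null sequences }(y_k)\text{ in }N\}.
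\]
This is a two-sided ideal.

\begin{lem}\label{lem:notsoft}
If $P\Hils$ is not soft, then there is an irreducible representation $\sigma$ of $N$ with $P\in I_\sigma$ and $\sigma(P)\ne0$. It maps strictly convergent sequences to strongly convergent ones.
\end{lem}

\begin{proof}
Extend a representation of $PNP$ that violates softness to an irreducible representation $\sigma$ of $N$. If $(y_k)$ is strictly null, so is $(Py_k^*y_kP)$. Hence $P\in I_\sigma$. By irreducibility, $\sigma(I_\sigma)$ acts non-degenerately, which gives the last assertion.
\end{proof}

\subsection{Abelian groups}

Let $G$ be Abelian. For $\chi\in\dG$, let $M_\chi\in\Mult(C)$ be the operator of multiplication by $\chi$, and put $\db_\chi(x)=M_\chi xM_\chi^*$. These automorphisms preserve $N$ and $W$, and they restrict to the dual action on $D$. For $k\in L^1(\dG)$, let $k*x=\int k(\chi)\db_\chi(x)\dd\chi$. If $k$ runs through an approximate identity of probability densities, then $k*x\to x$ strictly for $x\in N$ and strongly for $x\in W$.

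\begin{lem}\label{lem:smooth}
If $x\in N$ and $\chi\mapsto\db_\chi(x)$ is norm continuous, then $x\in\Mult(D)$. In particular, $k*x\in\Mult(D)$ for all $x\in N$ and $k\in L^1(\dG)$.
\end{lem}

\begin{proof}
By Takai duality, $C=D\rtimes\dG$. By Landstad's Theorem (\textsection7.8 in \cite{pedersen}), $D$ consists of those $y\in N$ with norm continuous orbit for which $y\CONT_0(G)$ and $\CONT_0(G)y$ lie in $C$. For $y=xd$ with $d\in D$, only the last condition is not obvious. It follows from the others because $y$ asymptotically commutes with the approximate unit $\int k(\chi)M_\chi\dd\chi$ of $\CONT_0(G)$. The same argument applies to $x^*$.
\end{proof}

\begin{prop}\label{pro:dichotomy}
Suppose that no non-trivial ideal of $D$ is invariant under an open subgroup of $\dG$. Then all square-integrable Hilbert $B,G$-modules are soft, or else $N=\Mult(D)$.
\end{prop}

\begin{proof}
Suppose that some module is not soft. Take $\sigma$ from Lemma \ref{lem:notsoft}, a vector state $\varphi$ of $\sigma$, and a strictly positive $f\in C$. The continuity of $\sigma$ implies that for each $\eps>0$ there is $K$ with $\abs{\varphi(y)}\le\eps\norm y+K\norm{yf}$ for all $y\in N$. By the Hahn--Banach Theorem, $\varphi$ is a norm limit of functionals $y\mapsto\psi(yf)$ with $\psi\in C^*$. Hence $\chi\mapsto\varphi\circ\db_\chi$ is norm continuous. Pure states at distance less than $2$ are equivalent. So $\ker\sigma$ is invariant under an open subgroup $\Lambda$.

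An approximate unit of $D$ converges strictly to $1$. Therefore $\sigma(D)\ne0$, and our hypothesis shows that $\sigma$ is faithful on $D$ and on $\Mult(D)$. If $x\in\ker\sigma$ and $k\in\CONT_c(\Lambda)$, then $k*x$ is a strict limit of Riemann sums in $\ker\sigma$. So $k*x\in\ker\sigma\cap\Mult(D)=0$, and hence $x=0$. Thus $\sigma$ is isometric, and $I_\sigma$ is $\dG$-invariant.

Let $x=x^*\in I_\sigma$. For $\chi\to1$, the elements
\[
(\db_\chi(x)-x)x\qquad\text{and}\qquad(\db_\chi(x)-x)\db_\chi(x)=\db_\chi\bigl((x-\db_{\chi^{-1}}(x))x\bigr)
\]
tend to $0$ in norm. Hence $\db_\chi(x)\to x$, and $x\in\Mult(D)$ by Lemma \ref{lem:smooth}. Also $e_nx\to x$ in norm for an approximate unit $(e_n)$ of $D$, so $x\in D$. Thus $I_\sigma$ is a non-zero invariant ideal in $D$, which forces $I_\sigma=D$. So $D$ is an ideal in $N$.
\end{proof}

The $\dG$-invariant ideals of $D$ correspond to the $G$-invariant ideals of $B$. So Proposition \ref{pro:dichotomy} applies to $B=A$ in cases (a) and (b) of Theorem \ref{the:existence}. If $N=\Mult(D)$, then $A$ is continuously square-integrable and $d_A$ is lower semicontinuous. Otherwise we are in case (d). This proves (a) and (b).

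Following Kishimoto's definition for flows \cite{kishimoto96}, we say that $\beta$ has the \emph{Rokhlin property} if for each $\chi\in\dG$ there are unitaries $u_n\in\Mult(B)$ with $[u_n,b]\to0$ and $(\beta_g(u_n)-\chi(g)u_n)b\to0$ for all $b\in B$, locally uniformly in $g$.

\begin{prop}\label{pro:Rokhlin}
If $\beta$ has the Rokhlin property, then all multiplicity functions are lower semicontinuous. So a Rokhlin action that satisfies the hypotheses of Theorem \ref{the:existence} has a continuous spectral decomposition.
\end{prop}

\begin{proof}
Let $v_n\in N$ be the operator of multiplication by $g\mapsto\beta_g(u_n)$. Then $v_ncv_n^*\to M_\chi cM_\chi^*$ for $c\in C$, so $v_nxv_n^*\to\db_\chi(x)$ strictly for $x\in N$. Lower semicontinuity gives $\tau(\db_\chi(x))\le\tau(x)$ for $x\in N_+$ and all traces $\tau$. Replacing $\chi$ by $\chi^{-1}$, we get equality. A normal weight is a sum of normal positive functionals, and only countably many of them are non-zero on the separable orbit $\{\db_\chi(P)\}$ if $\tau(P)<\infty$. In any case, integration of increasing nets of continuous functions commutes with suprema. Hence $\tau(P)=\tau(k*P)$ for any probability density $k$, and $k*P\in\Mult(D)_+$.
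\end{proof}

After stabilization, the multiplicity only takes the values $0$ and $\infty$, and no regularity is needed. The hypothesis on ideals below means that the strong Connes spectrum is all of $\dG$, see \cite{kishimoto80}.

\begin{thm}\label{the:stable}
Let $G$ be Abelian and let $\alpha$ be an integrable action on any separable $C^*$-algebra $A$. If all ideals of $A\rtimes G$ are $\dG$-invariant, then $(A\otimes\Comp,\alpha\otimes\id)$ is conjugate to the dual action on a crossed product by $\dG$.
\end{thm}

\begin{proof}
Let $B=A$ and $A\cong P\Hils$. We claim that the central support $z\in W$ of $P$ is $1$. It is an increasing limit of multipliers of $C$, so the quasi-states that vanish on it form a weak$^*$ closed face. Thus it suffices to show $\pi(z)=1$ for each irreducible representation $\pi$ of $C$. We have $\pi(P)\ne0$ because $A$ is a full module.

Since $D$ and the $M_\chi$ together act irreducibly, $\dG$ acts ergodically on the center of $\pi(W)$. Let $e\ne0$ be a projection in this center. The kernel of $d\mapsto\pi(d)e$ on $D$ is invariant, so it annihilates all translates of $e$. Hence it equals the kernel of $\pi|_D$. This gives $\norm{\pi(x)e}=\norm{\pi(x)}$ for all $x\in\Mult(D)$.

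Suppose $\pi(z)\ne1$. For an approximate identity $(k_n)$, the central elements $\pi(k_n*z)$ converge strongly to $\pi(z)$. So there are central projections $e_n\ne0$ with $\norm{\pi(k_n*z)e_n}\to0$. As $0\le k_n*P\le k_n*z$ and $k_n*P\in\Mult(D)$, we get $\norm{\pi(k_n*P)}\to0$. This contradicts $\pi(P)\ne0$ and proves the claim.

By Lemma \ref{lem:Dini} and \eqref{eq:normalize}, $1$ is a strict limit of finite sums $e=\sum x_j^*x_j\le1$ with $x_j\in PN$. Put $r_0=1$ and $r_n=r_{n-1}^{1/2}(1-e^{(n)})r_{n-1}^{1/2}$, choosing such sums $e^{(n)}$ so that $r_n\to0$ strictly. Then $1=\sum_n(r_{n-1}-r_n)$ is a strict sum $\sum y_j^*y_j$ with $y_j\in PN$. So $\Hils$ is a direct summand of $A^\infty$, and $A^\infty$ is one of $\Hils$. An Eilenberg swindle gives $A^\infty\cong\Hils$. Therefore $A\otimes\Comp\cong C=D\rtimes\dG$ equivariantly.
\end{proof}

\subsection{Outer actions of discrete groups}

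Let $G$ be countably infinite and let $B$ be simple. Assume that $\beta$ is \emph{outer}, that is, $\beta_g$ is not implemented by a unitary multiplier for $g\ne1$. Put $B_0=B\otimes\Comp$. Then
\[
C=B_0\otimes\Comp(\ell^2G),\qquad B_0\subseteq D=B_0\rtimes_rG,\qquad W=B_0^{**}\mathbin{\bar\rtimes}G.
\]
Let $\lambda_g\in N$ be the canonical unitaries and let $E\colon W\to B_0^{**}$ be the canonical conditional expectation. It maps $N$ to $\Mult(B_0)$. Each column of the matrix of $x\in W$ has norm $\norm x_2=\norm{E(x^*x)}^{1/2}$. So a bounded sequence of self-adjoint elements with $\norm{x_k}_2\to0$ converges strongly to $0$, and strictly if it lies in $N$.

Let $z\in B_0^{**}$ be the supremum of the supports of the normal traces on $B_0^{**}$ that are densely finite on $B_0$. This projection is central in $W$. We call $\beta$ \emph{strongly outer} if, in addition, $\beta_g$ is properly outer on $B_0^{**}z$ for all $g\ne1$. This is no further condition if $B$ has no non-zero densely finite lower semicontinuous trace.

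\begin{lem}\label{lem:outer}
Let $x\in N_+$ be non-zero. Then $x$ has central support $1$ in $W$, and $\tau(x)=\infty$ for every trace $\tau$ with $\tau(1-z)\ne0$. If $\beta$ is strongly outer, then $\tau(x)=\tau(E(x))$ for all traces $\tau$.
\end{lem}

\begin{proof}
Choose a positive contraction $b\in B_0$ with $x'=bxb\ne0$, and let $\kappa=\norm{E(x')}/2$. The columns of $x'$ lie in $C$, so the Fourier series of $x'$ converges in $\norm\cdot_2$. Kishimoto's Lemma (Lemma 3.2 in \cite{kishimoto81}) provides positive elements $c\in B_0$ of norm $1$ for which $\norm{cE(x')c}$ is close to $\norm{E(x')}$ and $ca\beta_g(c)$ is small for finitely many given $a\in B_0$ and $g\ne1$. So there are contractions $b_k\in B_0$ such that $x_k=b_k^*xb_k$ and $a_k=E(x_k)$ satisfy
\[
\norm{a_k}>\kappa,\qquad\norm{x_k-a_k}_2\to0.
\]

As $B_0$ is simple, $q_k=1_{(\kappa,\infty)}(a_k)$ has central support $1$ in $B_0^{**}$. Hence there are $c_{k,i}\in B_0^{**}$ with $\sum_ic_{k,i}^*a_kc_{k,i}=1$ and $\sum_ic_{k,i}^*c_{k,i}\le1/\kappa$. The sequence $\sum_ic_{k,i}^*x_kc_{k,i}$ is bounded, and its $\norm\cdot_2$-distance from $1$ is at most $\norm{x_k-a_k}_2/\kappa$. This proves the first assertion.

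If a normal trace on $B_0^{**}$ is finite on $q_k$, then it is densely finite on $B_0$ by simplicity. So $q_k(1-z)$ is properly infinite unless $z=1$. As in Lemma \ref{lem:vN}, it is equivalent to $1-z$ in $B_0^{**}$. Thus a single $c_k$ suffices on this summand, and $c_k^*x_kc_k\to1-z$ strongly. Lower semicontinuity gives $\tau(1-z)\le\tau(x)/\kappa$. Since $\tau(1-z)\in\{0,\infty\}$, the second assertion follows.

Now let $\beta$ be strongly outer. The second assertion also applies to $E(x)$. So we may assume $\tau(1-z)=0$. The action on $B_0^{**}z$ is free, so the relative commutant of $B_0^{**}z$ in $Wz$ is the center of $B_0^{**}z$. In particular, $E$ fixes the center of $Wz$. On the central summands where $\tau$ is zero or purely infinite, the assertion follows because $E$ is faithful.

On the remaining summand, $\tau$ is faithful and semifinite. Let $\tau_0$ be a faithful normal semifinite trace on the corresponding summand of $B_0^{**}z$, and write $\tau_0\circ E=\tau(h\,\cdot\,)$. The modular group of $\tau_0\circ E$ fixes $B_0^{**}$ pointwise. So $h$ is affiliated with the center of $B_0^{**}$, and $\tau=\tau_0(h^{-1}\,\cdot\,)\circ E$. Hence $\tau\circ E=\tau$.
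\end{proof}

\begin{prop}\label{pro:outersoft}
All square-integrable Hilbert $B,G$-modules are soft.
\end{prop}

\begin{proof}
Otherwise, take $P$ and $\sigma$ from Lemma \ref{lem:notsoft}. By Lemmas \ref{lem:outer} and \ref{lem:Dini}, a non-zero ideal of $N$ contains a sequence that converges strictly to $1$. So $\sigma$ is faithful, and $\norm{y_kP}\to0$ for every strictly null sequence $(y_k)$.

Let $\kappa=\norm{E(P)}/2$ and fix a pure state $\varphi$ of $B_0$. Since $B_0$ has outer automorphisms, it is not elementary. So the hereditary subalgebra of $B_0$ defined by $(E(P)-\kappa)_+$ contains $k$ pairwise orthogonal non-zero positive elements $a_1,\dotsc,a_k$, for any $k$. Choose distinct $g_1,\dotsc,g_k\in G$. Irreducible representations of $B_0$ are faithful, so there are contractions $c_i\in\overline{a_iB_0}$ with $\varphi(\beta_{g_i}^{-1}(c_i^*c_i))>\frac12$. For signs $s_i=\pm1$, put
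\[
w=k^{-1/2}\sum_{i=1}^ks_ic_i\lambda_{g_i}.
\]
Orthogonality gives $\norm w\le1$ and $\norm{E(ww^*)}\le1/k$. The average of $\varphi(E(w^*Pw))$ over all signs is
\[
\frac1k\sum_i\varphi\bigl(\beta_{g_i}^{-1}(c_i^*E(P)c_i)\bigr)\ge\frac\kappa2.
\]
For a suitable choice of signs, $y_k=(ww^*)^{1/2}$ therefore satisfies $\norm{y_kP}^2\ge\kappa/2$. But $(y_k)$ is strictly null because $\norm{y_k}_2^2\le1/k$. This is a contradiction.
\end{proof}

This proves case (c) and completes the proof of Theorem \ref{the:existence}.

\begin{proof}[Proof of Theorem \ref{the:free}]
Let $B=A$ and $A\cong P\Hils$. By Lemma \ref{lem:outer}, $d_A(\tau)=\tau(E(P))$, and $E(P)\in\Mult(B_0)$ is a strict sum of positive elements of $B_0$. Proposition \ref{pro:realize} for $D_0=B_0$ gives a projection $Q\in\Mult(B_0)$ with the same multiplicity. By Proposition \ref{pro:outersoft} and Theorem \ref{the:main}, $A\cong Q\Hils$.

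Now $Q$ acts diagonally on $\Hils=\ell^2(G,B^\infty)$. So it commutes with the projection $p_1$ onto the summand at $1\in G$. The translates of $Qp_1$ sum strictly to $Q$. Let $p\in\Mult(A)$ correspond to $Qp_1$. Its translates define a non-degenerate equivariant homomorphism $\CONT_0(G)\to\Mult(A)$. Such a homomorphism makes $\alpha$ a dual action \cite{quigg} and proper (Theorem 5.7 in \cite{rieffel04}).
\end{proof}

\begin{cor}\label{cor:Kirchberg}
Two integrable outer actions of a countably infinite amenable group $G$ on Kirchberg algebras are conjugate if and only if they are $KK^G$-equivalent.
\end{cor}

\begin{proof}
An algebra with an integrable action of an infinite discrete group is not unital, and non-unital Kirchberg algebras are stable. By \cite{gs}, $KK^G$-equivalent outer actions of $G$ on stable Kirchberg algebras are cocycle conjugate. So we may assume that the actions are $\alpha$ and $\operatorname{Ad}(u)\circ\alpha$ on the same algebra $A$, for a cocycle $u$. The action $\alpha$ is $\mathcal O_\infty$-stable by \cite{szabo18}, hence $\JS$-stable.

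Let $\E$ be the Hilbert module $A$ with the action $a\mapsto u_g\alpha_g(a)$. The induced action on $\Comp(\E)$ is $\operatorname{Ad}(u)\circ\alpha$, so $\E$ is square-integrable. Here $z=0$. By Lemma \ref{lem:outer}, $d_\E$ and $d_A$ are infinite on all non-zero traces. Proposition \ref{pro:outersoft} and Theorem \ref{the:main} give $\E\cong A$. This says that $u$ is a coboundary. The converse is clear.
\end{proof}

\subsection{An outer action without spectral decomposition}

The counterexamples in \cite{bm,meyer01} are inner actions. The multiplicity function shows that the same obstruction occurs for outer actions on simple AF algebras.

\begin{exmp}\label{exa:outer}
Let $\zeta\in\Torus$ have infinite order. Let $e_n\in M_{8^n}$ be a rank-one projection and $u_n=1+(\zeta-1)e_n$. Put
\[
B=M_{2^\infty}\otimes\bigotimes_{n\ge1}M_{8^n},\qquad\beta=\id\otimes\bigotimes_{n\ge1}\operatorname{Ad}(u_n).
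\]
This action of $\Zset$ is $\JS$-stable. It is outer because $\beta$ multiplies a central sequence of matrix units by $\zeta$.

Let $S\subseteq\Torus$ be closed with empty interior and positive measure. Let $\lambda$ be the generating unitary of $B\rtimes\Zset$ and let
\[
\E=1_S(\lambda)\,\ell^2(\Zset,B)\cong L^2(S)\otimes B.
\]
The action on $A=\Comp(\E)\cong M_{2^\infty}\otimes\Comp$ is integrable, $\JS$-stable and outer. So $A\rtimes\Zset$ is simple \cite{kishimoto81}.

Let $R$ be the weak closure of $B$ for its trace $\tau_0$. The product $w=\bigotimes u_n$ converges strongly in $R$ and implements $\beta$. It equals $1$ on the projection $\bigotimes(1-e_n)$, whose trace is at least $6/7$. The algebra $W$ has the summand $(R\mathbin{\bar\rtimes}\Zset)\mathbin{\bar\otimes}\Bound(\ell^2)$, and $R\mathbin{\bar\rtimes}\Zset\cong L^\infty(\Torus,R)$ with $\lambda(\chi)=\chi w$. On the traces of this summand, $d_\E$ is integration against the function
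\[
d(\chi)=\tau_0\bigl(1_S(\chi w)\bigr).
\]
We have $d\ge6/7$ on $S$ and $d\le1/7$ outside $S$.

Elements of $D_+$ become norm continuous functions $\Torus\to R\otimes\Comp$, and their pointwise traces are lower semicontinuous. If $d_\E$ were lower semicontinuous, then $d$ would agree almost everywhere with a lower semicontinuous function. So $S$ would differ from an open set $V$ by a null set. Then $V\setminus S$ is open and null, hence empty. Thus $V=\emptyset$, which is impossible since $S$ has positive measure.

So $\E$ is not continuously square-integrable. By Theorem 7.2 in \cite{meyer01}, neither is $A$. Hence $A$ has no continuous spectral decomposition, although $A\otimes\Comp$ has one by Theorem \ref{the:stable}.
\end{exmp}

\end{document}
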